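\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rL}{\mathcal{L}^{-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\conv}{conv}

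\title{The Size of the Entropic Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanyal, Sturmfels and Vinzant computed the degree of the entropic discriminant of a real matrix and showed that this polynomial is non-negative. We determine its values up to a bounded factor: it is comparable to a product of powers of the distances to the flats of the matrix, with exponents given by the M\"obius function. This yields its Newton polytope for every real matrix. We also find its tangent cones at all real points, and a second estimate whose constants depend only on the format of the matrix. Finally, we show that the entropic discriminant of a matrix of indeterminates is a sum of squares in maximal minors, and we prove the conjecture of the same authors on generators of the ramification ideal.
\end{abstract}

\maketitle

\section{Introduction}

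Fix a real $d\times n$-matrix $A$ of rank $d$ with non-zero columns $A_1,\ldots,A_n$. Interior point methods and maximum entropy estimation both ask for critical points of $\sum_i\log|x_i|$ on an affine space $\{A\x=\b\}$. These are the solutions of
\begin{equation}\label{eq:sys}
A\x=\b\quad\text{and}\quad \x^{-1}:=(1/x_1,\ldots,1/x_n)=\z A\ \text{ for some row vector }\z .
\end{equation}
The \emph{entropic discriminant} $H_A(\b)$ defines the branch locus of this system, with multiplicities as in \cite[Definition 28]{SSV}. If the columns of $A$ span only $d$ lines, then $A$ is called \emph{basic} and we take $H_A$ to be a positive constant. For all other $A$, the main theorem of Sanyal, Sturmfels and Vinzant \cite[Theorem 2]{SSV} says that $H_A$ is a non-negative form of degree $2(-1)^d(d\chi(0)+\chi'(0))$. Here $\chi$ is the characteristic polynomial of the matroid $M$ of $A$. Kummer and Vinzant \cite{KV} later proved that $H_A$ is a sum of squares in $\R[\b]$ for each fixed $A$.

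In this article we sharpen the degree formula and the non-negativity to matching upper and lower bounds. We write $f\asymp g$ if $cg\le f\le Cg$ for some positive constants $c,C$.

\begin{example}\label{ex:first}
The following matrix appears in \cite[Example 1]{SSV}:
$$A=\begin{pmatrix}1&0&0&1&1\\0&1&0&1&0\\0&0&1&0&1\end{pmatrix}.$$
Its entropic discriminant is a ternary form of degree $8$. On all of $\R^3$ it satisfies
$$H_A(\b)\ \asymp\ (b_1^2+b_3^2)\,(b_1^2+b_2^2)\,\bigl((b_1-b_2)^2+b_3^2\bigr)\,\bigl((b_1-b_3)^2+b_2^2\bigr).$$
The four factors measure the distance from $\b$ to the lines spanned by $A_2,\ldots,A_5$. The Newton polygon of either side is the pentagon with vertices $(8,0,0)$, $(2,6,0)$, $(0,6,2)$, $(0,2,6)$, $(2,0,6)$. \hfill$\diamond$
\end{example}

Let $\mu(F,G)$ be the M\"obius function of the lattice of flats of $M$. For a flat $F$, let $\spn F\subseteq\R^d$ be the span of its columns. With $\e_1,\ldots,\e_d$ the unit vectors and $G$ ranging over flats, set
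\begin{equation}\label{eq:eps}
\varepsilon(F)=(-1)^d\,\mu(\emptyset,F)\sum_{G\supseteq F}(d-\rk G)\,\mu(G,[n])
\qquad\text{and}\qquad
\Delta_F=\conv\{\e_i:\e_i\notin\spn F\}.
\end{equation}
Our main result holds for all real matrices.

\begin{theorem}\label{thm:main}
Let $A$ be a real $d\times n$-matrix of rank $d$ without zero columns. Then
\begin{equation}\label{eq:main}
H_A(\b)\ \asymp\prod_{\rk F\le d-2}\dist\bigl(\b,\spn F\bigr)^{2\varepsilon(F)}
\end{equation}
for all $\b\in\R^d$ outside the subspaces $\spn F$ in this product, with constants depending only on $A$. The Newton polytope of $H_A$ is the signed Minkowski sum $\sum_{\rk F\le d-2}2\varepsilon(F)\,\Delta_F$.
\end{theorem}

The integers $\varepsilon(F)$ can be negative. As in \cite{ABD}, an identity of signed Minkowski sums is read by moving the negative terms to the other side.

Our second theorem lets $A$ vary. Let $\cH_{d,n}$ be the entropic discriminant of a matrix of indeterminates. This is the polynomial in the entries of $A$ and $\b$ that specializes to a multiple of $H_A$ for general $A$ and has no non-constant factor involving $A$ alone. It is unique up to a scalar. We write $[I]=\det A_I$ and $[J,\b]=\det(A_J,\b)$ for the maximal minors of $(A,\b)$. A \emph{hypertree} in $\binom{[m]}{r}$ is a maximal set of $r$-subsets whose simplicial boundaries are linearly independent over $\Q$; see Kalai \cite{Kal}. For $r=1$ it is a single vertex, and for $r=2$ it is a spanning tree.

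\begin{theorem}\label{thm:univ}
Let $n>d\ge2$. After scaling, $\cH_{d,n}$ is a sum of squares of polynomials with rational coefficients in the maximal minors of $(A,\b)$. On all of $\R^{d\times(n+1)}$ it satisfies
\begin{equation}\label{eq:univ}
\cH_{d,n}\ \asymp\ \prod_D\ \sum_T\ \prod_{J\in T}[(J\cup D)\setminus k,\b]^2\prod_{J\notin T}[J\cup D]^2,
\end{equation}
with constants depending only on $n$. Here $D$ runs over the non-empty subsets of $[n]$ whose least element $k$ satisfies $1\le d-|D|\le k-2$, the sets $J$ lie in $\binom{[k-1]}{d-|D|}$, and $T$ runs over the hypertrees in $\binom{[k-1]}{d-|D|}$.
\end{theorem}

For $d=2$, the right hand side is $\prod_{k=3}^n\sum_{j<k}[j,\b]^2\prod_{i<k,\,i\ne j}[ik]^2$.

Section~\ref{sec:centers} relates $H_A$ to a product over the solutions of \eqref{eq:sys}, using the cycle decomposition behind the degree formula in \cite{SSV}. Section~\ref{sec:trees} estimates this product, with explicit constants, for every real matrix. Section~\ref{sec:cones} determines the tangent cones of $H_A$ and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:univ} is proved in Section~\ref{sec:sos}, and Section~\ref{sec:ideal} treats the ramification ideal.

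Five open questions are listed in \cite[\S7]{SSV}. Sturmfels \cite{Stu} answered Questions 4 and 5 by means of the Hurwitz form, and \cite{KV} answered the first part of Question 1. Its second part asks for a sum of squares in the maximal minors of $(A,\b)$, which is given in \cite{SSV} for $(d,n)=(2,3),(2,4)$. Theorem~\ref{thm:univ} provides this for all $(d,n)$. Question 2 asks for the Newton polytope and is answered by Theorem~\ref{thm:main}. The conjecture in Question 3 is Theorem~\ref{thm:ideal} below. In other directions, Kayser, Kretschmer and Telen \cite{KKT} study the discriminant with respect to weights on the terms $\log|x_i|$, and Briand, Kayser and Weigert \cite{BKW} compute all polar degrees of reciprocal linear spaces.

\section{Analytic Centers}\label{sec:centers}

We write $\mu(A)=|\mu(\emptyset,[n])|$. The restriction $A_F$ and the contraction $A/F$ at a flat $F$ satisfy $\mu(A_F)=|\mu(\emptyset,F)|$ and $\mu(A/F)=|\mu(F,[n])|$. The sign of $\mu(F,G)$ is $(-1)^{\rk G-\rk F}$; see \cite{Sta}. Let $\Hyp(A)$ be the set of flats of rank $d-1$. Their spans are the \emph{walls}. We call $\b$ \emph{generic} if it lies on no wall. We allow $d=n=0$, where all determinants and volumes equal $1$.

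A \emph{center} of $(A,\b)$ is a real solution $\x$ of \eqref{eq:sys}. For a sign vector $s\in\{\pm1\}^n$ put
$$P_s=\{\x\in\R^n: A\x=\b,\ s_ix_i>0\ \forall i\},\qquad Q_s=\{\z\in\R^d:\z\b<1,\ s_i\,\z A_i>0\ \forall i\}.$$
The next lemma collects known facts, due to Varchenko \cite{Var1} and Zaslavsky.

\begin{lemma}\label{lem:centers}
Let $\b\in\R^d$. There is at most one center with sign vector $s$. It exists if and only if $P_s$ is non-empty and bounded, and if and only if $Q_s$ is non-empty and bounded. For each flat $F$, the number of centers of $(A_F,\b)$ is
\begin{equation}\label{eq:beta}
\beta_F(\b)=(-1)^{\rk F}\sum_{G\subseteq F,\ \b\in\spn G}\mu(\emptyset,G).
\end{equation}
\end{lemma}

\begin{proof}
Let $\x$ be a center with sign vector $s$ and $\x^{-1}=\z A$. Then $\z\b=n$, so $\x\in P_s$ and $\z/(n+1)\in Q_s$. For $\x'\in P_s$ the positive numbers $x_i'/x_i$ sum to $n$. For $\z'\in Q_s$ the positive numbers $x_i\,\z'A_i$ sum to $\z'\b<1$. Thus both sets are bounded.

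If $P_s$ is non-empty and bounded, then $\sum\log|x_i|$ attains its maximum on $P_s$ at a center. If $Q_s$ is non-empty and bounded, then $\z\b\ge c|\z|$ on the cone $\{s_i\,\z A_i>0\ \forall i\}$ for some $c>0$. Hence $\sum\log|\z A_i|-\z\b$ attains its maximum on that cone. This function is always strictly concave, and its critical points correspond to the centers with sign vector $s$.

Both sides of \eqref{eq:beta} vanish if $\b\notin\spn F$, so we may assume $F=[n]$. For $\b=0$ both sides are $1$ if $n=0$, and $0$ otherwise. For $\b\ne0$, the non-empty bounded $Q_s$ are the pyramids over the bounded regions that the hyperplanes $\z A_i=0$ cut out in $\{\z\b=1\}$. The intersection poset of that arrangement consists of the flats $G$ with $\b\notin\spn G$. By Zaslavsky's theorem \cite[Theorem 2.5]{Sta}, there are $(-1)^{d-1}\sum_{\b\notin\spn G}\mu(\emptyset,G)$ bounded regions. Now use $\sum_G\mu(\emptyset,G)=0$.
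\end{proof}

We call the sign vectors of the centers \emph{bounded}. For generic $\b$ there are $\mu(A)$ of them. M\"obius inversion turns \eqref{eq:beta} into the following identity, valid for every flat $K$:
\begin{equation}\label{eq:inv}
\sum_{F\subseteq K}\beta_F(\b)\,|\mu(F,K)|=\begin{cases}\mu(A_K)&\text{if }\b\in\spn K,\\0&\text{otherwise.}\end{cases}
\end{equation}
Up to sign, the Jacobian determinant of $\z\mapsto A(\z A)^{-1}$ is
\begin{equation}\label{eq:g}
g_A(\x)=\det\bigl(A\diag(\x)^2A^T\bigr)=\sum_{|I|=d}[I]^2(\x^I)^2,\qquad\text{where }\x^I=\prod_{i\in I}x_i.
\end{equation}
For generic $\b$, let $N_A(\b)$ be the product of the positive numbers $g_A(\x)$ over all centers $\x$.

\begin{proposition}\label{prop:norm}
For a suitable scaling of $H_A$, which we fix from now on,
\begin{equation}\label{eq:norm}
N_A(\b)=H_A(\b)\prod_{K\in\Hyp(A)}\dist(\b,\spn K)^{2\mu(A_K)}.
\end{equation}
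\end{proposition}

\begin{proof}
Suppose $A$ is basic. After a change of coordinates its columns lie on the axes. Then $x_i$ is a fixed multiple of $b_j$ when $A_i$ lies on the $j$th axis, so $N_A$ is a multiple of $(b_1\cdots b_d)^2$.

Otherwise, let $\rL\subseteq\C^n$ be the closure of the set of points $(\z A)^{-1}$. The map $A:\rL\to\C^d$ is finite of degree $\mu(A)$, by \cite{PS} and \cite[Lemma 27]{SSV}. Its fiber over a generic real $\b$ therefore consists of the centers, and $N_A$ is the norm of $g_A$. It is shown in \cite[\S6]{SSV} that the divisor of $g_A$ on $\rL$ is the ramification cycle plus $2\sum_{K\in\Hyp(A)}\rL_K$, where $\rL_K$ is the analogous variety for $A_K$. The ramification cycle pushes forward to the divisor of $H_A$, by definition. The variety $\rL_K$ maps onto the complexified wall $\spn K$ with degree $\mu(A_K)$. Since the push-forward of the divisor of a function is the divisor of its norm \cite[Proposition 1.4]{Ful}, we obtain \eqref{eq:norm}.
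\end{proof}

\section{Trees and Volumes}\label{sec:trees}

Let $\one=(1,\ldots,1)\in\R^n$. We use the vector space
$$V(M)=\bigl\{\omega\in\textstyle\bigwedge^d\R^n:\ \one\wedge\omega=0,\ \text{and }\omega_I=0\text{ unless $I$ is a basis of }M\bigr\}.$$
Its dimension is $\mu(A)$; see \cite[\S3]{KV}. A \emph{tree} of $M$ is a set $T$ of $\mu(A)$ bases such that the coordinates $\omega_I$, $I\in T$, are linearly independent on $V(M)$. If $M$ is uniform, then $V(M)$ is the image of the simplicial coboundary map, and the trees are the hypertrees.

Throughout this section $\b$ is generic. For each basis $I$, let $\x(I)$ be the solution of $A\x=\b$ with support $I$. These points are the vertices of the arrangement of coordinate hyperplanes in $\{A\x=\b\}$. The regions around $\x(I)$ are locally the orthants in the coordinates $x_j$, $j\notin I$.

\begin{lemma}\label{lem:greedy}
Every non-negative convex function $\varphi$ on $\{A\x=\b\}$ satisfies
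$$\prod_{s\text{ bounded}}\ \sup_{P_s}\varphi\ =\ \max_{T\text{ tree of }M}\ \prod_{I\in T}\varphi(\x(I)).$$
\end{lemma}

\begin{proof}
We record a region by its signed vertices, as in the theory of canonical forms \cite{BD}. For bounded $s$, let $\sigma^s\in\bigwedge^d\R^n$ have $I$th coordinate $\operatorname{sign}([I])\prod_{i\in I}s_i$ if $\x(I)$ is a vertex of $\overline{P_s}$, and $0$ otherwise.

We claim that $\sigma^s\in V(M)$. Let $U=\{k_0<\cdots<k_d\}$. If no vertex of $\overline{P_s}$ is supported in $U$, then $(\one\wedge\sigma^s)_U=0$. Otherwise, the points of $\overline{P_s}$ supported in $U$ form an edge. Its direction $c$ is given by $c_{k_j}=(-1)^j[U\setminus k_j]$. If its endpoints are $\x(U\setminus k)$ and $\x(U\setminus l)$, then
$$(\one\wedge\sigma^s)_U=\pm\bigl(\operatorname{sign}(s_kc_k)+\operatorname{sign}(s_lc_l)\bigr).$$
This is zero, because one of $s_kx_k$ and $s_lx_l$ increases along the edge and the other decreases.

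Consider $\sigma=\sum_sa_s\sigma^s$, and let $\x(I)$ be a vertex of the convex hull of those $\overline{P_s}$ with $a_s\ne0$. Some linear form attains its maximum over this hull only at $\x(I)$. It decreases along all edges of only one orthant at $\x(I)$. Thus exactly one $\overline{P_s}$ with $a_s\neq0$ contains $\x(I)$, and $\sigma_I\ne0$. In particular, the $\mu(A)$ vectors $\sigma^s$ are independent, so they form a basis of $V(M)$.

Since $\varphi$ is convex, the same observation shows the following for each $\tau\in\R$. We have $\sigma_I=0$ for all $I$ with $\varphi(\x(I))>\tau$ if and only if $a_s=0$ for all $s$ with $\sup_{P_s}\varphi>\tau$. Hence the rank of the coordinates $\{\omega_I:\varphi(\x(I))>\tau\}$ on $V(M)$ equals the number of such $s$. A tree has at most that many members $I$ with $\varphi(\x(I))>\tau$. A tree chosen by the greedy algorithm has exactly that many, for all $\tau$.
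\end{proof}

A \emph{broken circuit} is a circuit with its least element removed. An \emph{nbc basis} is a basis that contains no broken circuit. There are $\mu(A)$ of these \cite[Lecture 4]{Sta}. A \emph{tail} is a non-empty set $D$ consisting of the $|D|$ largest elements of some nbc basis. For a tail $D$ with least element $k$, let $M_D$ be the restriction of $M/D$ to $[k-1]$. This matroid has rank $d-|D|$ and no loops. We define
$$\Pi_A(\b)=\prod_{I\text{ nbc}}\bigl|[I]\bigr|\ \cdot\prod_{D\text{ tail}}\ \max_{T\text{ tree of }M_D}\ \prod_{J\in T}\bigl|\x(J\cup D)_{\min D}\bigr|.$$
By Cramer's rule, $|\x(I)_k|=|[I\setminus k,\b]/[I]|$ for $k\in I$. So $\Pi_A$ is an expression in the maximal minors of $(A,\b)$ that depends only on $M$.

\begin{theorem}\label{thm:trees}
For every $A$ and every generic $\b$, we have
$$(2^dn)^{-d\mu(A)}\,\Pi_A(\b)\ \le\ \sqrt{N_A(\b)}\ \le\ (4d)^{d\mu(A)}\,\Pi_A(\b).$$
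\end{theorem}

\begin{proof}
In dimension $d$, let $\Vol$ denote $d!$ times the Euclidean volume. We compare both sides with
$$W_A=\prod_{s\text{ bounded}}\Vol(Q_s)^{-1}.$$
The first comparison is the familiar ellipsoid approximation at an analytic center \cite{Son}. Let $\x$ be the center with sign vector $s$. The map $\z\mapsto\z A\diag(\x)$ multiplies $d$-dimensional volumes by $\sqrt{g_A(\x)}$. Its image $\Lambda$ contains $\one$, and it sends $Q_s$ to $\{\y\in\Lambda:y_i>0\ \forall i,\ \sum y_i<1\}$. This set lies in the unit ball of $\Lambda$ and contains the open ball of radius $1/(2n)$ around $\one/(2n)$. The unit ball has $\Vol$ between $2^d$ and $(2d)^d$. Therefore
$$n^{-d}\ \le\ \sqrt{g_A(\x)}\,\Vol(Q_s)\ \le\ (2d)^d.$$
It remains to prove
\begin{equation}\label{eq:induct}
2^{-d^2\mu(A)}\ \le\ W_A/\Pi_A\ \le\ 2^{d\mu(A)}.
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. Multiplying $(A,\b)$ on the left by an invertible matrix of determinant $\delta$ scales both $W_A$ and $\Pi_A$ by $|\delta|^{\mu(A)}$. So we may assume $A_n=\e_d$. If $A_n$ is parallel to an earlier column, then deleting it changes none of $W_A$, $\Pi_A$, $\mu(A)$. Suppose it is not. Let $A'$ consist of the first $n-1$ columns, and let $(A'',\b'')$ be $(A',\b)$ without its last row. If $A'$ has rank $d-1$, we put $W_{A'}=\Pi_{A'}=1$ and $\mu(A')=0$. Primes will mark the objects attached to $(A',\b)$ and $(A'',\b'')$.

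The nbc bases of $A$ are those of $A'$ together with the sets $I\cup n$, for $I$ an nbc basis of $A''$. Hence $\mu(A)=\mu(A')+\mu(A'')$. The tails of $A$ are the tails of $A'$, the sets $D\cup n$ for tails $D$ of $A''$, and $\{n\}$. Forgetting $x_n$ identifies $\{A\x=\b\}$ with $\{A''\x=\b''\}$, so $|x_n|$ is a convex function on the latter space. Lemma~\ref{lem:greedy} for $A''$ evaluates the factor of the tail $\{n\}$, and we get
\begin{equation}\label{eq:Pirec}
\Pi_A=\Pi_{A'}\,\Pi_{A''}\prod_{s\text{ bounded for }A''}\ \sup_{P''_s}|x_n|.
\end{equation}

Now let $s\in\{\pm1\}^{n-1}$. The hyperplane $z_d=0$ divides $Q'_s$ into the slice $Q''_s$ and the two pieces $Q^\pm=Q_{(s,\pm1)}$. If $Q''_s$ is empty, then $Q'_s$ is one of the pieces and the other is empty. If $Q_s''$ is unbounded, then so are $Q_s'$ and both pieces. In these cases $s$ contributes the factor $1$ to $W_A/W_{A'}$.

Suppose that $s$ is bounded for $A''$, and put $h^\pm=\sup_{Q'_s}(\pm z_d)\in(0,\infty]$. By linear programming duality,
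$$h^\pm=\inf\bigl\{t>0:\ t\b\mp A_n\in\operatorname{cone}(s_1A_1,\ldots,s_{n-1}A_{n-1})\bigr\}.$$
The condition on $t$ says that $\overline{P''_s}$ has a point with $x_n=\pm1/t$. Thus $h=\min(h^+,h^-)$ satisfies $1/h=\sup_{P''_s}|x_n|$. This is positive, as $x_n\ne0$ at the vertices of $\overline{P''_s}$.

Say $h=h^+$. The closure of each piece contains a pyramid of height $h$ over $Q''_s$, so $\Vol(Q^\pm)\ge h\Vol(Q''_s)$. Choose $q\in\overline{Q'_s}$ with $q_d=-h$. The segment from $q$ to any point of $Q^+$ crosses $Q''_s$ at or beyond its midpoint. Hence $Q^+$ lies in the pyramid over $Q_s''$ with apex $q$, dilated by the factor $2$ from $q$. So $Q^+$ is bounded and $\Vol(Q^+)\le2^dh\Vol(Q''_s)$.

If $Q^-$ is bounded, then $s$ contributes to $W_A/W_{A'}$ the factor
$$\frac{\Vol(Q'_s)}{\Vol(Q^+)\Vol(Q^-)}=\frac1{\Vol(Q^+)}+\frac1{\Vol(Q^-)}.$$
If not, it contributes $1/\Vol(Q^+)$. Either way, the contribution times $h\Vol(Q''_s)$ lies between $2^{-d}$ and $2$. Together with \eqref{eq:Pirec}, this gives
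$$2^{-d\mu(A'')}\,\frac{W_{A'}W_{A''}}{\Pi_{A'}\Pi_{A''}}\ \le\ \frac{W_A}{\Pi_A}\ \le\ 2^{\mu(A'')}\,\frac{W_{A'}W_{A''}}{\Pi_{A'}\Pi_{A''}}.$$
Since $(d-1)^2+d\le d^2$, the induction hypothesis yields \eqref{eq:induct}.
\end{proof}

\section{Tangent Cones and the Newton Polytope}\label{sec:cones}

At any real point, the tangent cone of $H_A$ is a product of smaller entropic discriminants. We view $H_{A/F}$ and $N_{A/F}$ as polynomials on $\R^d$, via the orthogonal projection onto $\spn F^\perp$.

\begin{theorem}\label{thm:cone}
Let $p\in\R^d$. The lowest non-zero homogeneous component of $v\mapsto H_A(p+v)$ is a positive multiple of $\prod_FH_{A/F}(v)^{\beta_F(p)}$. It is positive at every generic $v$, and its degree is
$$m(p)=2\sum_{\rk F\le d-2,\ p\in\spn F}\varepsilon(F).$$
\end{theorem}

\begin{proof}
Fix a generic $v$. Then $p+tv$ is generic for small $t>0$, and we shall list its centers. Let $F$ be a flat with $p\in\spn F$. After reordering the columns and making an orthogonal change of coordinates,
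$$A=\begin{pmatrix}\hat A&E\\0&B\end{pmatrix},\qquad p=\begin{pmatrix}\hat p\\0\end{pmatrix},\qquad v=\begin{pmatrix}\hat v\\\bar v\end{pmatrix},$$
where $\hat A$ and $B$ have full row rank and represent $A_F$ and $A/F$. The vector $\bar v$ is generic for $B$. Substituting $\z=(\z',\z''/t)$ turns the system \eqref{eq:sys} for $\b=p+tv$ into
$$\hat A(\z'\hat A)^{-1}+tE\,(t\z'E+\z''B)^{-1}=\hat p+t\hat v,\qquad B\,(t\z'E+\z''B)^{-1}=\bar v.$$
A center $\mathbf u$ of $(\hat A,\hat p)$ and a center $\y$ of $(B,\bar v)$ give a solution at $t=0$. There the Jacobian matrix in $(\z',\z'')$ is block diagonal, with negative definite blocks $-\hat A\diag(\mathbf u)^2\hat A^T$ and $-B\diag(\y)^2B^T$. The implicit function theorem provides a center $\x(t)=(\mathbf u+O(t),\,t\y+O(t^2))$ of $(A,p+tv)$. The dominant terms of \eqref{eq:g} come from the bases $I$ with $|I\cap F|=\rk F$, so
$$g_A(\x(t))=t^{2(d-\rk F)}\bigl(g_{\hat A}(\mathbf u)\,g_B(\y)+O(t)\bigr).$$
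Distinct triples $(F,\mathbf u,\y)$ give distinct centers for small $t$. By \eqref{eq:inv} there are $\sum_F\beta_F(p)\mu(A/F)=\mu(A)$ triples, so our list is complete. Therefore
\begin{equation}\label{eq:Nlead}
N_A(p+tv)=c\,t^\nu\prod_FN_{A/F}(v)^{\beta_F(p)}+O(t^{\nu+1}),
\end{equation}
where $c>0$ does not depend on $v$. By \eqref{eq:beta} and \eqref{eq:eps}, the exponent is
$$\nu=2\sum_F\beta_F(p)\,\mu(A/F)\,(d-\rk F)=2\sum_{G:\ p\in\spn G}\varepsilon(G).$$

Now insert \eqref{eq:norm} on both sides of \eqref{eq:Nlead}, and let $K\in\Hyp(A)$. If $p\in\spn K$, then this wall contributes $(t\dist(v,\spn K))^{2\mu(A_K)}$ on the left. By \eqref{eq:inv}, it contributes $\dist(v,\spn K)^{2\mu(A_K)}$ on the right. If $p\notin\spn K$, then it contributes a positive constant plus $O(t)$ on the left, and nothing on the right. Since $\varepsilon(K)=\mu(A_K)$ and $\varepsilon([n])=0$, cancelling these factors gives
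$$H_A(p+tv)=c'\,t^{m(p)}\prod_FH_{A/F}(v)^{\beta_F(p)}+O(t^{m(p)+1}),$$
with $c'>0$ independent of $v$. Each $H_{A/F}(v)$ is positive by \eqref{eq:norm}.
\end{proof}

For $p=0$ we have $\nu=2d\mu(A)$ and $m(0)=2d\mu(A)-2\sum_{K}\mu(A_K)$. This is the degree formula of \cite{SSV}. The multiplicities at the other real points determine the exponents in \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The walls cut $\R^d$ into pointed cones, which we subdivide into simplicial cones. Choose one of these, order its generators as $v_1,\ldots,v_d$, and consider
$$\Gamma=\{t_1v_1+\cdots+t_dv_d:\ t_1\ge\cdots\ge t_d>0\}.$$
There are finitely many such sets. They consist of generic points, and their union is dense. By continuity, it suffices to prove \eqref{eq:main} on $\Gamma$.

For a flat $F\ne[n]$, let $j(F)$ be the least index $j$ with $v_j\notin\spn F$. We claim that
\begin{equation}\label{eq:dist}
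\dist(\b,\spn F)\asymp t_{j(F)}\qquad\text{on }\Gamma.
\end{equation}
For a wall this holds because all $v_j$ lie weakly on one side of it. In general, $\spn F$ is the intersection of the walls containing it. So $\dist(\b,\spn F)$ is comparable to the largest distance to such a wall, and \eqref{eq:dist} follows.

Each $|\x(I)_k|$ with $k\in I$ is a constant multiple of the distance to a wall, so it is comparable to some $t_j$. Make these replacements in $\Pi_A$. As the order of the $t_j$ is fixed, the greedy algorithm gives, for each tail, one tree that attains the maximum on all of $\Gamma$. Hence $\Pi_A$ is comparable to a monomial in the $t_j$. Let $\Psi$ be the right hand side of \eqref{eq:main}. By Theorem~\ref{thm:trees}, \eqref{eq:norm} and \eqref{eq:dist}, there are integers $a_j$ with
$$H_A/\Psi\ \asymp\ t_1^{a_1}\cdots t_d^{a_d}\qquad\text{on }\Gamma.$$
For $0\le r<d$, put $p=v_1+\cdots+v_r$ and $v=v_1+\cdots+v_d$. Then $v$ is generic, and $p+\tau v\in\Gamma$ for $\tau>0$. As $\tau\to0$, both $\Psi(p+\tau v)$ and $H_A(p+\tau v)$ are comparable to $\tau^{m(p)}$, the latter by Theorem~\ref{thm:cone}. Thus $a_{r+1}+\cdots+a_d=0$ for every $r$. So all $a_j$ vanish, which proves \eqref{eq:main}.

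The function $q_F=\dist(\b,\spn F)^2$ is a positive semidefinite quadratic form. It contains the monomial $b_i^2$ if $\e_i\notin\spn F$, and otherwise it does not involve $b_i$. So its Newton polytope is $2\Delta_F$. With $F$ ranging over flats of rank at most $d-2$, we have shown that
$$H_A\prod_{\varepsilon(F)<0}q_F^{-\varepsilon(F)}\ \asymp\prod_{\varepsilon(F)>0}q_F^{\varepsilon(F)}\qquad\text{on }\R^d.$$
Comparable polynomials have the same Newton polytope. Indeed, the value of its support function at $w\in\R^d$ is the growth exponent along $b_i=c_i\tau^{w_i}$ as $\tau\to\infty$, for general $c\in\R^d$. Since Newton polytopes add under multiplication, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:vertices}
The Newton polytope of $H_A$ is a generalized permutohedron in the sense of \cite{Pos}. The vertex maximizing a weight with $w_1>\cdots>w_d$ is $(m_0-m_1,\ldots,m_{d-1}-m_d)$, where $m_k=m(p)$ for a general point $p$ in the span of $\e_1,\ldots,\e_k$. The same rule applies to every ordering of the coordinates.
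\end{corollary}

\begin{proof}
The maximizing vertex of $\Delta_F$ is $\e_k$, where $k$ is the least index with $\e_k\notin\spn F$. It depends only on the order of the $w_i$. Add these vertices with the coefficients $2\varepsilon(F)$.
\end{proof}

\begin{example}[Uniform matroids]
Let $M$ be uniform and $n>d\ge2$. Then $\deg H_A=2(n-d)\binom{n-1}{d-2}$, and $\varepsilon(F)$ is the value of $\varepsilon(\emptyset)$ for $M/F$. Induction on $d$ and the identity $\sum_{j\le d-2}(-1)^{d-j}\binom nj=\binom{n-1}{d-2}$ give
$$\varepsilon(F)=(-1)^{d-|F|}(n-d)\qquad\text{for }|F|\le d-2.$$
Suppose that the first $d$ columns of $A$ form the identity matrix. Then $m_k=2(n-d)\binom{n-k-1}{n-d+1}$. The vertices of the Newton polytope are the permutations of
$$2(n-d)\cdot\Bigl(\tbinom{n-2}{n-d},\tbinom{n-3}{n-d},\ldots,\tbinom{n-d}{n-d},0\Bigr).$$
For $n=d+1$ we get twice the standard permutohedron, as suggested in Question 2 of \cite{SSV}. \hfill$\diamond$
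\end{example}

\begin{example}[Retina equations]
Let $A$ be the $4\times6$-matrix with columns $\e_i+\e_j$, indexed by the edges of the complete graph $K_4$. Here $H_A$ has degree $22$. We have $\varepsilon(F)=1$ for the twelve pairs $F$ of adjacent edges, $\varepsilon(\emptyset)=-1$, and $\varepsilon(F)=0$ for the other flats of rank at most $2$. Thus $H_A(\b)$ is comparable to the product of the squared distances to twelve planes, divided by $|\b|^2$. No $\e_i$ lies on these planes, so the Newton polytope is the full simplex of degree $22$. \hfill$\diamond$
\end{example}

\section{Sums of Squares of Minors}\label{sec:sos}

We now construct one sum of squares formula for all matrices with a given matroid $M$. Let $R$ be the ring of Laurent polynomials over $\Q$ in the symbols $[I]$ and $[J,\b]$, where $I$ is a basis and $J$ is an independent set of size $d-1$. Let $Z$ be the set of complex triples $(A,\b,\x)$ such that $A$ has matroid $M$, all these minors are non-zero, and $\x$ solves \eqref{eq:sys}. Elements of $R$ define functions on $Z$.

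Let $\omega(\x)$ be the wedge product of the rows of $A\diag(\x)$, so that $\omega(\x)_I=[I]\x^I$. These rows have $\one$ in their span, and hence $\omega(\x)\in V(M)\otimes\C$. For distinct solutions $\x,\y$ of \eqref{eq:sys}, the standard bilinear form satisfies
\begin{equation}\label{eq:orth}
\omega(\x)\cdot\omega(\x)=g_A(\x)\qquad\text{and}\qquad\omega(\x)\cdot\omega(\y)=0.
\end{equation}
Indeed, $\omega(\x)\cdot\omega(\y)$ is the determinant of $A\diag(\x)\diag(\y)A^T$. If $\x^{-1}=\z A$ and $\y^{-1}=\z'A$, then this matrix sends $(\z-\z')^T$ to $A(\y-\x)=0$. The relations \eqref{eq:orth} are due to Varchenko \cite{Var2}, and the same vectors underlie the determinantal representation in \cite{KV}. The next lemma is related to the monomial bases in \cite{Var3}. What we need is that only minors occur in the denominators.

\begin{lemma}\label{lem:module}
The $R$-module of functions on $Z$ spanned by the monomials $\x^I$, for $I$ a basis, is closed under multiplication by each $x_i$.
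\end{lemma}

\begin{proof}
Let $\partial$ be the adjoint of $\eta\mapsto\one\wedge\eta$. From $A\x=\b$ we get $(\partial\omega(\x))_J=\pm[J,\b]\,\x^J$. Let $\mathcal J$ be the set of all $(d-1)$-sets $J$ such that $J\cup i$ is a basis. We claim that the linear forms $\omega\mapsto(\partial\omega)_J$, $J\in\mathcal J$, span the dual of $V(M)$. Suppose that they vanish at $\omega\in V(M)$. Let $\eta$ be the contraction of $\omega$ with the $i$th coordinate function. It is supported on $\mathcal J$. Contracting $\one\wedge\omega=0$ gives $\omega=\one\wedge\eta$. Hence $\omega\cdot\omega=\eta\cdot\partial\omega=0$, and $\omega=0$ because $\omega$ is real.

As $V(M)$ is defined over $\Q$, there are rational numbers $c_{IJ}$ such that $[I]\x^I=\sum_{J\in\mathcal J}c_{IJ}[J,\b]\,\x^J$ on $Z$. Now multiply by $x_i/[I]$.
\end{proof}

\begin{proposition}\label{prop:sos}
There are polynomials $q_1,\ldots,q_r$ over $\Q$ in the maximal minors of $(A,\b)$, and a Laurent monomial $\lambda\in R$, all depending only on $M$, with the following property. For every real $A$ with matroid $M$, the sum $\sum_jq_j^2$ equals $\lambda^2N_A(\b)$ and is a positive multiple of $H_A(\b)$.
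\end{proposition}

\begin{proof}
Fix a tree $T$ of $M$. Suppose that \eqref{eq:sys} has $\mu(A)$ distinct solutions in $Z$, all with $g_A(\x)\ne0$. Form three matrices $\Omega,\Omega_1,\Omega_2$ with one row for each solution, namely $(\omega(\x)_I)_{I\in T}$, $\omega(\x)$ and $\omega(\x)\otimes\omega(\x)$, respectively. Then $\Omega_1=\Omega C_1$ for a matrix $C_1$ over $\Q$. By Lemma~\ref{lem:module}, $\Omega_2=\Omega C_2$ for a matrix $C_2$ over $R$. Both $C_1$ and $C_2$ depend only on $M$ and $T$. By \eqref{eq:orth},
\begin{equation}\label{eq:gram}
\det(\Omega)^2\det(C_1C_1^T)=\prod_\x g_A(\x),\qquad\det(\Omega)^2\det(C_2C_2^T)=\prod_\x g_A(\x)^2.
\end{equation}
For real $A$ and generic real $\b$, this gives $N_A(\b)=\det(C_2C_2^T)/\det(C_1C_1^T)$. The denominator is a positive rational number. By the Cauchy--Binet formula, the quotient is a sum of squares in $R$.

Choose a basis $J_K$ of each $K\in\Hyp(A)$, and put $\tilde H=N_A/\prod_K[J_K,\b]^{2\mu(A_K)}$. For each real $A$, this is a positive multiple of $H_A$. Clearing denominators gives $\kappa^2\tilde H=\sum q_j^2$, where $\kappa$ is a monomial and the $q_j$ are polynomials in the minors. We must remove $\b$ from $\kappa$.

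Suppose that $[J,\b]$ divides $\kappa$. Then, for each real $A$, all $q_j$ vanish on the hyperplane $[J,\b]=0$. Extend $J$ to a basis $I$. Cramer's rule gives $[I]\,[J',\b]=\sum_{i\in I\setminus J'}\pm[J'\cup i]\,[I\setminus i,\b]$ for every $J'$. After multiplying $\kappa$ and the $q_j$ by a power of $[I]$, we may thus assume that the $q_j$ involve $\b$ only through the $d$ minors $[I\setminus i,\b]$. These are coordinates on $\R^d$, and one of them is $[J,\b]$. The terms of $q_j$ not containing $[J,\b]$ therefore sum to zero for all real $A$ with matroid $M$ and all $\b$. We discard these terms and divide $\kappa$ and all $q_j$ by $[J,\b]$. After finitely many such steps, $\kappa$ is free of $\b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Apply Proposition~\ref{prop:sos} to the uniform matroid, and regard the $q_j$ as polynomials in the entries of $(A,\b)$. Each maximal minor is irreducible, and its real zeros are Zariski dense in its complex zeros. So a minor that divides a sum of squares of real polynomials divides each of them. If a minor divides $\sum q_j^2$, we cancel it from all $q_j$. The quotients are $\mathrm{SL}_d$-invariant, so they are again polynomials over $\Q$ in the minors, by the first fundamental theorem of invariant theory. Only minors of $A$ get cancelled, because $H_A$ vanishes identically on no wall, by Theorem~\ref{thm:main}. We end with a sum of squares $\cH$ that is divisible by no minor and specializes to a positive multiple of $H_A$ whenever $A$ is real with uniform matroid. It equals $\det(C_2C_2^T)$ times a non-zero constant and a Laurent monomial in the minors.

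Suppose that $\cH$ has an irreducible factor involving $A$ alone. This factor is not a minor, so it vanishes at some complex matrix $A$ with uniform matroid. For this $A$, the map $\z\mapsto A(\z A)^{-1}$ still has degree $\mu(A)$; see \cite[Corollary 4]{DP}. For general $\b\in\C^d$, the system \eqref{eq:sys} then has $\mu(A)$ distinct solutions with non-zero Jacobian $g_A(\x)$. By \eqref{eq:gram} we get $\cH(A,\b)\ne0$, a contradiction. Hence $\cH=\cH_{d,n}$.

Let $\cK$ be the right hand side of \eqref{eq:univ}. The nbc bases of the uniform matroid are the bases containing $1$. Thus each $D$ in \eqref{eq:univ} is a tail. Every other tail has $d-|D|=\min D-1$, so that $M_D$ has a single basis. A sum of non-negative terms is comparable to its largest term. Theorem~\ref{thm:trees} therefore gives a Laurent monomial $\lambda$ in the minors such that $\cH\asymp\lambda^2\cK$ wherever no minor vanishes. The constants depend only on $n$.

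In each factor of $\cK$, every $J$ belongs to some hypertree and is missing from another. So no minor divides $\cK$. At a general real zero of one minor, $\cH$, $\cK$ and all other minors are non-zero. Approaching such a point shows that this minor does not occur in $\lambda$. Hence $\lambda=1$, and \eqref{eq:univ} holds everywhere by continuity.
\end{proof}

\section{The Ramification Ideal}\label{sec:ideal}

The ramification scheme of $A:\rL\to\C^d$ is defined by the ideal
$$J_A=\bigl(I(\rL)+\langle g_A\rangle\bigr):\langle x_1\cdots x_n\rangle^\infty;$$
see \cite[\S6]{SSV}. We identify $\C[\x]/I(\rL)$ with $S=\C[1/\ell_1,\ldots,1/\ell_n]$, where $\ell_i=\z A_i=1/x_i$. The following statement is the conjecture in Question 3 of \cite{SSV}.

\begin{theorem}\label{thm:ideal}
Let $M$ be uniform, $d\ge2$ and $n\ge d+2$. The $\binom{d+1}2$ functions $g_A/(x_ix_j)$, $1\le i\le j\le d$, are elements of $S$ of degree $2d-2$, and they minimally generate $J_A/I(\rL)$.
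\end{theorem}

For each $(d-1)$-set $J$, let $v_J$ span the line $\{\ell_j=0\ \forall j\in J\}$. For a rational function $\phi(\z)$, let $\deg_J\phi$ be the degree of $\phi(\z+tv_J)$ as a rational function of $t$. Thus $\deg_J\ell_i$ is $0$ for $i\in J$, and $1$ otherwise.

\begin{lemma}\label{lem:frac}
Let $\ell_1,\ldots,\ell_n$ be linear forms on $\C^d$, any $d$ of them independent, where $d\ge1$ and $n\ge d+2$. Let $E\subseteq[n]$, and let $\phi\in\C[\z][1/\ell_i:i\in E]$ satisfy $\deg_J\phi\le2$ for all $J\in\binom{[n]}{d-1}$. Then $\phi$ lies in the module $\C[\z]_{\le2}\cdot\C[1/\ell_i:i\in E]$.
\end{lemma}

\begin{proof}
We use induction on $d$, and then on $|E|$. The case $d=1$ is clear, so let $d\ge2$.

If $E=\emptyset$, then $\phi$ is a polynomial whose third derivative in each direction $v_J$ vanishes. For $J,J'\in\binom{[d+2]}{d-1}$, the cubic $\prod_{i\in[d+2]\setminus J'}\ell_i$ is non-zero at $v_J$ if and only if $J=J'$. Hence these $\binom{d+2}3$ tensors $v_J^3$ are independent, so they span $\operatorname{Sym}^3\C^d$. Thus all third derivatives of $\phi$ vanish.

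Otherwise, pick $k\in E$. If $\phi$ has no pole along $\ell_k=0$, we can remove $k$ from $E$. Suppose that it has a pole of order $m\ge1$. Write $\ell_k^m\phi=f/\prod_{i\in E\setminus k}\ell_i^{m_i}$ with $f\in\C[\z]$, and let $\psi$ be the restriction of this function to $\{\ell_k=0\}$. For $J\ni k$, restriction does not increase $\deg_Jf$, and it preserves each $\deg_J\ell_i$ with $i\ne k$. So $\psi$ satisfies the hypothesis for the $n-1$ restricted forms. By induction on $d$, it is the restriction of some $\tilde\psi\in\C[\z]_{\le2}\cdot\C[1/\ell_i:i\in E\setminus k]$. Now $\phi-\tilde\psi/\ell_k^m$ satisfies the hypothesis and has a pole of smaller order along $\ell_k=0$. Repeating this step removes the pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The ideal $J_A/I(\rL)$ consists of the elements of $S$ of the form $g_A\phi$ with $\phi\in\C[\z][1/\ell_1,\ldots,1/\ell_n]$. For a basis $I$, any linear form $\ell$ is a combination of the $\ell_i$ with $i\in I$, so $\ell\,\x^I\in S$. Hence $g_A\ell_i\ell_j=\sum_I[I]^2(\ell_i\x^I)(\ell_j\x^I)$ lies in $S$, and thus in our ideal.

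Conversely, let $g_A\phi$ be in the ideal. Every element of $S$ has $\deg_J\le0$. In \eqref{eq:g}, the terms with $I\supset J$ have $\deg_J=-2$, and the other terms have smaller degree. The leading coefficients of the former add up to $(\x^J)^2\sum_{i\notin J}[J\cup i]^2/\ell_i(v_J)^2$. This is non-zero, as $v_J$ can be taken real. So $\deg_Jg_A=-2$ and $\deg_J\phi\le2$ for all $J$. By Lemma~\ref{lem:frac}, $\phi\in\C[\z]_{\le2}\cdot S$. Since $1=\ell_1x_1$, this module is generated by the quadratic forms in $\z$. The products $\ell_i\ell_j$ with $i\le j\le d$ are a basis for these forms. The resulting generators are linearly independent and have the same degree, so they are minimal.
\end{proof}

Our results leave the following problems open.

\medskip
\noindent{\bf Open Questions:}
\begin{enumerate}
\item \emph{What are the best constants in Theorem~\ref{thm:trees}?}\\
We have not optimized them. Can $2^dn$ be replaced by a polynomial in $n$?
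\item \emph{What generates $J_A$ when the matroid is not uniform?}\\
The functions $g_A/(x_ix_j)$ always lie in $J_A/I(\rL)$, but Lemma~\ref{lem:frac} uses uniformity.
\item \emph{For which real matrices is $H_A$ square-free?}\\
By \cite[Example 3]{SSV}, this is not determined by the matroid, unlike the exponents in \eqref{eq:main}.
\end{enumerate}

\end{document}
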